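# A short proof that call-by-name and fully lazy call-by-need agree under node replication

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kesner, Peyrot and Ventura characterize termination of their call-by-name and fully lazy call-by-need strategies by one intersection type system, and deduce that the strategies are observationally equivalent. We give a short, self-contained proof that includes their bound on β-steps. It rests on two facts: typings and their sizes depend only on the unfolding of a term, and node replication decreases an integer computed from unfoldings. We also correct the domain of the published statement, and prove it for all terms and contexts once stuck terms are allowed to continue.

## 1. Introduction

### Known results

Full laziness is due to Wadsworth [12]. Ordinary call-by-need was proved observationally equivalent to call-by-name by rewriting methods [3, 11]. Kesner [7] later gave a simpler proof using non-idempotent intersection types.

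Building on the atomic λ-calculus [6], Kesner, Peyrot and Ventura [8, 9] introduced the node replication calculus λR and two strategies, `name` and `flneed`. Their main theorem says that `name`-normalization, `flneed`-normalization and typability are equivalent, and that the size of a type derivation bounds the number of β-steps. Observational equivalence follows. We know of no other proof of this theorem. Other presentations of full laziness are compared in [4], and the cost of a variant of `flneed` is studied in [2].

### What is new

We keep the plan of [7, 9], which is to compare the strategies through types. We replace the machinery that carries it out.

| In [9] | Here |
|---|---|
| A level-weighted measure on derivations, partial and full substitution and anti-substitution lemmas, four weighted subject reduction lemmas, and subject expansion rule by rule | Invariance under unfolding, and one reversible β-step (Lemmas 1 and 2) |
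| A theory of levels of variables, and a multiset order for termination of replication | One integer (Lemma 3) |
| Grammars of normal forms, and a typing lemma for them | Normal forms unfold to weak head normal forms (Lemma 5) |

In particular, we never examine a type derivation for a permutation, a replication step, a skeleton extraction or a linear substitution.

Two ingredients are borrowed. The grafting argument in Lemma 1 is the standard substitution lemma for non-idempotent types (see [5]). The integer of Lemma 3 is built from the relative unfoldings of Accattoli and Dal Lago [1]. We take definitions from [9], but use no result from it or from elsewhere.

The theorem in [9] is stated for all terms, although the strategies are defined on a subset $\mathtt U$. Read literally, it fails on some stuck terms, even in $\mathtt U$ (Section 7). We therefore prove it in two forms: for the unchanged strategies on domains containing every term reachable from a λ-term, and for all terms when a stuck term may take a substitution step.

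## 2. Definitions and statement

### The calculus

Terms are taken up to α-conversion:
$$t,u,s,r ::= x \mid \lambda x.t \mid tu \mid t[x/u] \mid t[x/\!\!/\lambda y.u].$$
A *cut* $[x\triangleleft u]$ is an explicit substitution (ES) $[x/u]$ or a distributor $[x/\!\!/u]$. It binds $x$, and $u$ is its *content*. Terms $p,q$ are *pure*, meaning without cuts, and $|p|$ is the number of nodes of $p$. A *value* $v$ is a pure abstraction.

A context $C$ has one hole $\Diamond$. A hole in a distributor must lie under its λ. A *list* $L$ is a hole followed by zero or more cuts. We write $C\langle t\rangle$ for plugging, and $C\langle\!\langle t\rangle\!\rangle$ when no variable is captured.

The *unfolding* $t^\downarrow$ is the pure term obtained by performing all cuts. It commutes with abstraction and application, and
$$x^\downarrow=x,\qquad (t[x\triangleleft u])^\downarrow=t^\downarrow\{x/u^\downarrow\}.$$

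All rules below avoid capture, and new variables are fresh. The relation $\to_\pi$ is the closure under contexts of the *permutations*
$$F\langle t[x\triangleleft u]\rangle\mapsto F\langle t\rangle[x\triangleleft u],\qquad F::=\lambda y.\Diamond\mid \Diamond s\mid s\Diamond\mid s[z/\Diamond],$$
where $F$ binds no free variable of $u$ and $x$ does not occur in $F$. The rules of λR are:
$$\begin{array}{lrcl}
\mathsf{dB} & L\langle\lambda x.t\rangle u&\mapsto&L\langle t[x/u]\rangle\\
\mathsf{var} & t[x/L\langle y\rangle]&\mapsto&L\langle t\{x/y\}\rangle\\
\mathsf{app} & t[x/L\langle us\rangle]&\mapsto&L\langle t\{x/yz\}[y/u][z/s]\rangle\\
\mathsf{dist} & t[x/L\langle\lambda y.u\rangle]&\mapsto&L\langle t[x/\!\!/\lambda y.z[z/u]]\rangle\\
\mathsf{abs} & t[x/\!\!/\lambda y.u]&\mapsto&L\langle t\{x/\lambda y.p\}\rangle
\end{array}$$
Rule abs requires $u\to_\pi^*L\langle p\rangle$ and $y\notin\mathrm{fv}(L)$. The last four rules are the *sub rules*, and a *sub step* applies one in any context. Every ES is a sub redex, and so is every distributor with pure content.

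### The strategies

A *linear body* is a term $b=p[x_1\triangleleft u_1]\cdots[x_k\triangleleft u_k]$, with $k\ge0$, such that:

- each $x_i$ occurs exactly once in the *core* $p$, and in no $u_j$;
- each ES has pure content, and each distributor has content $\lambda y.b'$ with $b'$ a linear body.

No permutation applies inside a linear body. The restricted terms of [9] are
$$\mathtt U::=p\mid \mathtt U\,\mathtt U\mid \mathtt U[x/\mathtt U]\mid \mathtt U[x/\!\!/\lambda y.b].$$
Let $\mathtt U_0\subseteq\mathtt U$ consist of the terms whose distributors all have pure content. It contains all pure terms.

Evaluation contexts are
$$\begin{aligned}
H&::=\Diamond\mid Ht\mid H[x\triangleleft t],\\
S&::=\Diamond\mid St\mid t[x/\!\!/\lambda y.S],\\
N&::=\Diamond\mid Nt\mid N[x\triangleleft t]\mid N\langle\!\langle x\rangle\!\rangle[x/N].
\end{aligned}$$
Every $H$-context is an $N$-context, and $N$-contexts compose.

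The strategy `name` applies dB in $H$-contexts and the sub rules in $S$-contexts. The strategy `flneed` applies dB and the following two rules in $N$-contexts:
$$\begin{array}{lrcl}
\mathsf{spl}&N\langle\!\langle x\rangle\!\rangle[x/L\langle\lambda y.p\rangle]&\mapsto&L\langle L'\langle N\langle\!\langle x\rangle\!\rangle[x/\!\!/\lambda y.p']\rangle\rangle\\
\mathsf{ls}&N\langle\!\langle x\rangle\!\rangle[x/\!\!/v]&\mapsto&N\langle\!\langle v\rangle\!\rangle[x/\!\!/v].
\end{array}$$
In spl, the term $\lambda y.L'\langle p'\rangle$ is the normal form of $\lambda y.z[z/p]$ under *skeleton extraction*. This relation is defined on abstractions with linear body by
$$\lambda y.L\langle t[x\triangleleft u]\rangle\to_{\mathsf{st}}\lambda y.L\langle r\rangle,$$
where $y\in\mathrm{fv}(u)$, $y\notin\mathrm{fv}(L)$, and either

- $t[x\triangleleft u]\mapsto r$ by a sub rule, or
- the cut is a distributor, $u\to_{\mathsf{st}}u'$, and $r=t[x/\!\!/u']$.

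These are the six extraction rules of [9], written as one.

As in [9], a term is *$R$-normalizing* if it has no infinite $R$-reduction. We write $t\equiv_R u$ if, for every context $C$, the term $C\langle t\rangle$ is $R$-normalizing exactly when $C\langle u\rangle$ is.

### Types

Types are $\sigma::=\mathtt a\mid\alpha\mid M\to\sigma$, where $M$ is a finite multiset of types. Environments map variables to multisets, almost all empty, and are added pointwise. The system $\cap R$ [9, 10] is:
$$\frac{}{x:[\sigma]\vdash x:\sigma}\,(\mathrm{ax})\qquad
\frac{}{\vdash\lambda x.t:\mathtt a}\,(\mathrm{ans})\qquad
\frac{\Gamma;x:M\vdash t:\sigma}{\Gamma\vdash\lambda x.t:M\to\sigma}\,(\lambda)$$
$$\frac{\Gamma\vdash t:M\to\sigma\quad\Delta\vdash u:M}{\Gamma+\Delta\vdash tu:\sigma}\,(@)\qquad
\frac{\Gamma;x:M\vdash t:\sigma\quad\Delta\vdash u:M}{\Gamma+\Delta\vdash t[x\triangleleft u]:\sigma}\,(\mathrm{cut})$$
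$$\frac{(\Gamma_i\vdash t:\sigma_i)_{i\in I}}{\sum_i\Gamma_i\vdash t:[\sigma_i]_{i\in I}}\,(\mathrm{many})$$
The *size* of a derivation is its number of (ans), (λ) and (@) rules. A term is *typable* if it has a type $\sigma$ in some environment.

### The theorem

Call $t$ *done* if $t^\downarrow$ is an abstraction or has the form $xq_1\cdots q_k$. An $R$-normal form that is not done is *blocked* for $R$. Let $\overline R$ be $R$ together with all sub steps from terms blocked for $R$.

**Theorem.**

1. If a term has a derivation of size $n$, then every sequence of `name`, `flneed` and sub steps from it is finite and contains at most $n/2$ dB steps.
2. A term of $\mathtt U$ is `name`-normalizing iff it is typable. A term of $\mathtt U_0$ is `flneed`-normalizing iff it is typable. On these respective domains, $\overline R$ and $R$ have the same reductions.
3. For every term $t$:
$$t\text{ is }\overline{\mathtt{name}}\text{-normalizing}\iff t\text{ is typable}\iff t\text{ is }\overline{\mathtt{flneed}}\text{-normalizing}.$$
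4. For all terms $t,u$, we have $t\equiv_{\overline{\mathtt{name}}}u$ iff $t\equiv_{\overline{\mathtt{flneed}}}u$. The same holds without bars when $C$ ranges over any class of contexts with $C\langle t\rangle,C\langle u\rangle\in\mathtt U_0$.

## 3. Types depend only on the unfolding

Let $m(t)$ be the least size of a derivation giving $t$ a type, or $\infty$ if there is none.

In a derivation for $C\langle s\rangle$, the displayed occurrence of $s$ is given a type by some number $k\ge0$ of subderivations. The typing rules are compositional. Hence we may *replace* these subderivations by derivations for another term $s'$, with the same environments and types, and obtain a derivation for $C\langle s'\rangle$.

**Lemma 1.** The judgment $\Gamma\vdash t:\sigma$ has a derivation of size $n$ iff $\Gamma\vdash t^\downarrow:\sigma$ has one. In particular, $m(t)=m(t^\downarrow)$.

*Proof.* By replacement and induction on $t$, it suffices to compare $s[x\triangleleft u]$ with $s\{x/u\}$. Choose $x$ and the bound variables of $s$ distinct and outside $\mathrm{fv}(u)$.

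A derivation for $s[x\triangleleft u]$ consists of a derivation $\Phi$ of $\Gamma';x:M\vdash s:\sigma$ and one derivation for $u$ per element of $M$. Environments are added and there is no weakening, so the elements of $M$ correspond bijectively to the axioms for $x$ in $\Phi$. Substitute $u$ for $x$ throughout $\Phi$, and graft each derivation for $u$ in place of its axiom. The grafted environments mention only free variables of $u$, so the binders of $s$ do not affect them. This gives a derivation for $s\{x/u\}$ with the required environment and type.

Conversely, take a derivation for $s\{x/u\}$. Detach the subderivations that type the substituted copies of $u$, put axioms for $x$ in their places, and apply (many) and (cut).

Both constructions preserve size, because (ax), (many) and (cut) are not counted. ∎

**Lemma 2.** Suppose $t\to t'$ by dB in an $N$-context. Then $t$ is typable iff $t'$ is, and in that case $m(t')\le m(t)-2$.

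*Proof.* First, every derivation giving a type to $N\langle r\rangle$ types the hole at least once. We use induction on $N$. The only case that is not immediate is $N_1\langle\!\langle x\rangle\!\rangle[x/N_2]$. The hypothesis for $N_1$ gives an axiom for $x$, so the multiset of $x$ is nonempty. Hence $N_2\langle r\rangle$ is typed at least once, and the hypothesis for $N_2$ applies.

Now $L\langle\lambda x.s\rangle u$ and $L\langle(\lambda x.s)u\rangle$ have the same unfolding. By Lemma 1 we may therefore absorb $L$ into the context and assume
$$t=N\langle(\lambda x.s)u\rangle,\qquad t'=N\langle s[x/u]\rangle.$$
A derivation for $(\lambda x.s)u$ ends with (λ) followed by (@). A derivation for $s[x/u]$ ends with (cut). These two endings have the same premises and yield the same environment and type, and the first has size 2 more. Exchange them at the $k\ge1$ places where the hole is typed. This converts derivations for $t$ into derivations for $t'$ and back, and the one for $t'$ is smaller by $2k$. ∎

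## 4. Replication decreases an integer

Charge each distributor 1. Charge each ES twice the size of the pure term its content stands for, once the surrounding cuts have also been performed. The sub rules substitute only pure terms, so they never copy a cut, and we shall see that the total charge falls.

Formally, let $\theta$ range over finite substitutions of pure terms for variables. Choose bound variables fresh for $\theta$, and define
$$\mu_\theta(x)=0,\qquad\mu_\theta(\lambda x.t)=\mu_\theta(t),\qquad\mu_\theta(tu)=\mu_\theta(t)+\mu_\theta(u),$$
$$\mu_\theta(t[x\triangleleft u])=\mu_{\theta,x\mapsto q}(t)+\mu_\theta(u)+\begin{cases}2|q|&\text{for an ES,}\\1&\text{for a distributor,}\end{cases}$$
where $q=u^\downarrow\theta$. Write $\mu$ for $\mu_\emptyset$. Unfolding commutes with substitution of pure terms, so induction on $t$ gives
$$\mu_\theta(t\{x/p\})=\mu_{\theta,x\mapsto p\theta}(t).\tag{$*$}$$

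For terms with the same unfolding, write $t\approx t'$ if $\mu_\theta(t)=\mu_\theta(t')$ for all $\theta$. Write $t\succ t'$ if $\mu_\theta(t)>\mu_\theta(t')$ for all $\theta$. Both relations are closed under contexts, since the defining clauses use a subterm only through its unfolding and, additively, its measure.

We also use the *lift*, which is the permutation for $F=s[z/\!\!/\lambda y.\Diamond]$, under the same side conditions.

**Lemma 3.** Permutations, lifts and ls steps are contained in $\approx$. Sub steps are contained in $\succ$. In particular, sub steps terminate.

*Proof.* It suffices to consider steps at the root.

*Permutations and lifts.* Both sides of $F\langle t[x\triangleleft u]\rangle\mapsto F\langle t\rangle[x\triangleleft u]$ unfold to $F\langle t\rangle^\downarrow\{x/u^\downarrow\}$. Put $\theta'=(\theta,x\mapsto u^\downarrow\theta)$. Both sides have measure $\mu_{\theta'}(F\langle t\rangle)+\mu_\theta(u)$ plus the same charge for the moved cut. When $F$ is a cut, this uses $(t[x\triangleleft u])^\downarrow\theta=t^\downarrow\theta'$.

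*Rule ls.* Put $r=N\langle z\rangle$ with $z$ fresh. The two sides are $r\{z/x\}[x/\!\!/v]$ and $r\{z/v\}[x/\!\!/v]$, with $x\notin\mathrm{fv}(v)$. They have the same unfolding. The substitution $(\theta,x\mapsto v\theta)$ sends $x$ and $v$ to the same term, so $(*)$ gives equal measures.

*Sub rules.* Permutations and lifts move $L$ outside the redex. So we may assume that $L=\Diamond$ and, for abs, that $u=p$. Write the redex as $t[x\triangleleft c]$ and put $q=c^\downarrow\theta$.

Both sides unfold to $t^\downarrow\{x/c^\downarrow\}$. On both sides the cuts of $t$ contribute $\mu_{\theta,x\mapsto q}(t)$, by $(*)$, and the cuts of $c$ contribute $\mu_\theta(c)$. It remains to compare the charges of the cuts displayed in the rule:

| Rule | Before | After |
|---|---|---|
| var | $2\lvert q\rvert$ | $0$ |
| app, with $q=q_1q_2$ | $2+2\lvert q_1\rvert+2\lvert q_2\rvert$ | $2\lvert q_1\rvert+2\lvert q_2\rvert$ |
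| dist, with $q=\lambda y.q_1$ | $2+2\lvert q_1\rvert$ | $1+2\lvert q_1\rvert$ |
| abs | $1$ | $0$ |

Each row strictly decreases. ∎

## 5. The strategies do not block

**Lemma 4.**

(i) A sub step takes a linear body to a linear body with the same free variables.

(ii) Rule spl applies whenever its left side matches. The list $L'$ it produces consists of ESs with pure contents. Every spl step is contained in $\succ$.

*Proof.* (i) Consider a step on a cut $[x\triangleleft u]$ of the outer list. The only occurrence of $x$ is in the core. Rules var, app and abs replace it by a pure term containing each newly listed cut variable exactly once. Rule dist leaves the core unchanged and creates a body $z[z/q]$, which is linear. No other cut changes, and nothing is erased. Steps inside a distributor follow by induction.

(ii) An st step is a sub step in the body. By (i) and Lemma 3, $\lambda y.z[z/p]$ reaches an st-normal form $\lambda y.L'\langle p'\rangle$ with linear body.

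We claim that an abstraction $\lambda y.L\langle q\rangle$ with linear body and $y\in\mathrm{fv}(L)$ has an st step. Take the outermost cut whose content has $y$ free. If it is an ES, a sub rule applies. Otherwise its content is some $\lambda w.K\langle q'\rangle$, with $K$ a list. If $w\notin\mathrm{fv}(K)$, rule abs applies. If $w\in\mathrm{fv}(K)$, the content has an st step by induction on size. This proves the claim, and hence $y\notin\mathrm{fv}(L')$.

During extraction, *every distributor contains free the variable of its nearest enclosing λ*. There are initially no distributors. A new one has the property by the side condition of st, and existing ones keep their free variables by (i). None changes its enclosing λ: a list $K$ released by abs from under $\lambda w$ has $w\notin\mathrm{fv}(K)$, so it contains no distributor. Since $y\notin\mathrm{fv}(L')$, it follows that $L'$ contains only ESs. Their contents are pure by linearity.

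Finally, an spl step consists of a dist step, then the st steps, then lifts of the cuts of $L'$. The lifts are allowed because $y\notin\mathrm{fv}(L')$. By Lemma 3, the step is in $\succ$. ∎

**Lemma 5.** The set $\mathtt U$ is closed under `name` and contains no term blocked for `name`. The same holds for $\mathtt U_0$ and `flneed`.

*Proof for `name`.* Steps inside distributors preserve $\mathtt U$ by Lemma 4(i). All other steps occur outside abstractions. They move cuts outwards, substitute pure terms, and create ESs with contents in $\mathtt U$ or distributors with content $\lambda y.z[z/p]$. These operations preserve $\mathtt U$.

Every term $t[x\triangleleft u]\in\mathtt U$ has a sub step in an $S$-context. This is clear for an ES or a distributor with pure content. Otherwise the body of the distributor is a smaller term of the same form, and induction applies.

Write a `name`-normal term of $\mathtt U$ as $r\,u_1\cdots u_k$, where $r$ is not an application. By the previous paragraph, $r$ is a variable or an abstraction. In the second case $k=0$, since dB does not apply. So the term is done.

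*Proof for `flneed`.* Closure is clear for dB and ls, and follows from Lemma 4(ii) for spl. We show by induction that every $t\in\mathtt U_0$ is of one of three kinds:

- (a) $t$ is reducible;
- (b) $t=L\langle v\rangle$;
- (c) $t=N\langle\!\langle x\rangle\!\rangle$ and $t^\downarrow=xq_1\cdots q_k$.

This suffices, because terms of kinds (b) and (c) are done.

Values are of kind (b), and variables are of kind (c). An application $su$ is of kind (a) if $s$ is of kind (a) or (b), and of kind (c) if $s$ is.

A term $s[y\triangleleft u]$ has the same kind as $s$, unless $s$ is of kind (c) with $x=y$. In that case, if the cut is a distributor, ls applies. If it is an ES, consider the kind of $u$:

- In kind (a), the step of $u$ takes place in the evaluation context $N\langle\!\langle y\rangle\!\rangle[y/\Diamond]$.
- In kind (b), spl applies by Lemma 4(ii).
- In kind (c), say $u=N'\langle\!\langle x'\rangle\!\rangle$, the whole term is of kind (c), with context $N\langle\!\langle y\rangle\!\rangle[y/N']$ and head variable $x'$. ∎

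## 6. Proof of the theorem

**Part 1.** Let $\nu(t)$ count the variable occurrences of $t$ that are not under a λ, excluding binders. By Lemmas 1–4, every step from a typable term gives a typable term, and:

- a dB step lowers $m$ by at least 2;
- a sub or spl step preserves $m$ and lowers $\mu$;
- an ls step preserves $m$ and $\mu$, and lowers $\nu$ because it replaces a counted occurrence by an abstraction.

Thus $(m,\mu,\nu)\in\mathbb N^3$ decreases lexicographically at each step. Every sequence from $t$ is finite and has at most $m(t)/2\le n/2$ dB steps.

**A converse.** Every done term is typable. By Lemma 1 it suffices to type its unfolding. Use (ans) for an abstraction. For $xq_1\cdots q_k$, give $x$ the type $[\,]\to\cdots\to[\,]\to\mathtt a$ with $k$ arrows.

Typability also passes backwards along every step. For dB this is Lemma 2, and all other steps preserve the unfolding. Hence *a term that reduces to a done term is typable*.

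**Part 2.** A typable term is normalizing by Part 1. A normalizing term in the stated domain reaches a normal form, which is done by Lemma 5, so the term is typable. Lemma 5 also shows that no blocked term is reached. Hence $R$ and $\overline R$ have the same reductions on that domain.

**Part 3.** The same argument applies once we know that every $\overline R$-normal form is done. Suppose one is not. It is then blocked for $R$ and has no sub step. It must be pure, since an innermost cut is always a sub redex. But a pure term that is not done has the form $(\lambda x.p)q\,q_1\cdots q_k$, which both strategies reduce. This is a contradiction.

**Part 4.** Apply Part 3, or Part 2 for the unbarred strategies, to $C\langle t\rangle$ and $C\langle u\rangle$. ∎

## 7. Why the domain needs correcting

Let $I=\lambda y.y$ and $\Omega=(\lambda x.xx)(\lambda x.xx)$. The dB-reduct of $\Omega$ unfolds to $\Omega$, so Lemmas 1 and 2 force $m(\Omega)=\infty$. The same lemmas then give $m(I\Omega)=\infty$.

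**For `flneed`, $\mathtt U_0$ cannot be replaced by $\mathtt U$.** Put
$$J=x[x/\!\!/\lambda y.z[z/y]].$$
The term $J\Omega$ belongs to $\mathtt U$. It is `flneed`-normal, because ls requires a pure abstraction. It unfolds to $I\Omega$, so it is untypable and diverges under `name`. The characterization of normal forms in [9] overlooks this case by assuming that ls applies to every needed distributor.

The example also affects observational equivalence. The context $\Diamond\Omega$ separates $J$ from $I$ under `flneed`. Since $J^\downarrow=I$, no context that keeps both terms in $\mathtt U$ separates them under `name`.

**For `name`, $\mathtt U$ cannot be replaced by the set of all terms.** The term
$$x[x/\Omega][w/\!\!/\lambda y.\lambda y'.z[z/y']]$$
is `name`-normal, but it unfolds to $\Omega$ and is therefore untypable.

The published statement thus needs either a restricted domain, as in Part 2, or a way to continue from blocked terms, as in Part 3. By Lemma 5, neither change affects the evaluation of any λ-term.
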